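# A short proof of the Boltzmann limit for a Hartree–Fock Fermi gas in a random medium

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chen and Rodnianski proved that the momentum distribution of a homogeneous Fermi gas on $\mathbb Z^3$, with weak Gaussian disorder and a dynamical Hartree–Fock interaction, converges to a solution of the linear Boltzmann equation. We give a short, self-contained proof without Feynman graphs. One Gaussian integration by parts reduces the theorem to an estimate on return amplitudes. A second one proves that estimate by a contraction argument. The proof gives strong convergence, and it needs only a summable pair potential and a measurable initial distribution.

## 1. Introduction

### The model

We identify $F\in L^\infty(\mathbb T^3)$, where $\mathbb T^3=\mathbb R^3/\mathbb Z^3$, with the *multiplier* on $\ell^2(\mathbb Z^3)$ whose entries are $F_{xy}=\int e^{2\pi ip\cdot(y-x)}F(p)\,dp$. The nearest-neighbour Laplacian $\Delta$ is the multiplier $E(p)=2\sum_j\cos 2\pi p_j$. Let $V$ be multiplication by independent standard Gaussians $\omega_x$.

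On a centred periodic cube $\Lambda_L$ with $L^3$ sites, the state of the gas evolves by $i\partial_t\rho_t(A)=\rho_t([H(t),A])$, where
$$
H(t)=\sum_{x,y}(\Delta+\eta V)_{xy}a_x^+a_y+\lambda\sum_{x,y}v^L(x-y)\Big[\mathbb E\rho_t(a_x^+a_x)\,a_y^+a_y-\mathbb E\rho_t(a_y^+a_x)\,a_x^+a_y\Big].
$$
Here $\eta\ge0$, and the $a_x$ satisfy the canonical anticommutation relations. We make two assumptions.

* **(A1)** The periodic pair potentials $v^L$ are real and even, and $v^L\mathbf 1_{\Lambda_L}\to v$ in $\ell^1(\mathbb Z^3)$.
* **(A2)** The initial states are deterministic and translation invariant, and each $\rho_0(a_x^+a_y)$ converges as $L\to\infty$. The limits are then the entries of a multiplier $0\le\mu_0\le1$.

The matrix $(\mu^L_t)_{xy}=\mathbb E\rho_t(a_x^+a_y)$ is translation invariant (see Section 6). Its symbol $\mu_t^L(p)\in[0,1]$ is the momentum distribution, and
$$\mathbb E\rho_t(a^+(f)a(g))=L^{-3}\sum_p\overline{f(p)}g(p)\mu^L_t(p).$$
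The collision operator, defined precisely in Section 2, is
$$QF(p)=2\pi\int\delta(E(q)-E(p))\,(F(q)-F(p))\,dq .$$

**Theorem 1.** *Assume (A1) and (A2). As $L\to\infty$, the entries of $\mu_t^L$ converge to those of a multiplier $0\le\mu_t\le1$. Put $\zeta=\eta^2+|\lambda|$. For every $T<\infty$,*
$$\sup_{0\le t\le T/\zeta}\big\|\mu_t-e^{\eta^2tQ}\mu_0\big\|_{L^1(\mathbb T^3)}\longrightarrow0\qquad\text{as }\zeta\to0 .$$

In particular, let $\lambda=O(\eta^2)$ and let $f,g$ be continuous. Approximating $\bar fg$ uniformly by trigonometric polynomials gives
$$\lim_{\eta\to0}\lim_{L\to\infty}\mathbb E\rho_{T/\eta^2}(a^+(f)a(g))=\int\bar f g\,F_T\,dp,\qquad \partial_TF_T=QF_T,\quad F_0=\mu_0 .$$
This is the main theorem of Chen and Rodnianski [CR, Theorem 3.1]. They assume $\hat v,\mu_0\in H^{3/2+\sigma}(\mathbb T^3)$. Then $v\in\ell^1$, and its periodizations satisfy (A1).

Taking $\eta^2=o(\lambda)$ and $t=T/\lambda$ in Theorem 1 also gives their Theorem 3.2, in which the limit is stationary. We do not treat their separate, conditional result for $\lambda$ of order one.

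### Previous work

For one particle, Spohn [Sp] derived the linear Boltzmann equation for short kinetic times, and Erdős and Yau [EY] derived it for all kinetic times. Chen [C] treated the lattice, and Chen and Sasaki [CS] treated the Fermi gas with $\lambda=0$. These proofs use graph expansions, as does the later approach of Hernández [H1]. Breteaux [Br] gave a different derivation for a potential that is renewed in time.

The only proof I know for $\lambda\ne0$ is that of [CR]. It classifies and resums graphs up to order $\log(1/\eta)/\log\log(1/\eta)$. It also imports crossing and remainder estimates from [EY, C, CS].

Black, Drogin and Hernández [BDH1, BDH2] introduced a graph-free approach to the Anderson model; see also [H2]. The first paper compares the perturbed and free propagators below the kinetic time. The second goes beyond that time, but it concerns the resolvent of a time-independent Hamiltonian, and its dynamical conclusions are averaged in time.

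### What is new

The contribution is the proof, which has two main steps.

1. Section 3 shows that the Boltzmann limit at a fixed time follows from a mean-square estimate on return amplitudes. The Hartree–Fock term cancels exactly in this step.
2. Section 5 proves that estimate by a single linear contraction inequality.

Apart from textbook analysis, the only result quoted is van der Corput's lemma. No crossing integrals or restriction estimates occur. The $L^1$ convergence and the weaker hypotheses are by-products.

Several tools are borrowed. Section 4 bounds the operator $|R^0|^{1/2}V|R^0|^{1/2}$, following Bourgain [Bo], and uses the noncommutative Khintchine inequality [LP] to do so, as suggested in [BDH1]. Combining a self-energy subtraction with Gaussian integration by parts is a random matrix technique, applied to the Anderson model in [BDH2]. Treating time as an extra coordinate is Howland's device [Ho].

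## 2. Preliminaries

### The free evolution

Put $u_\rho(x)=(e^{-i\rho\Delta})_{0x}$. From now on $\rho$ denotes a time.

**Lemma 2.** $\displaystyle\ \sup_{x\in\mathbb Z^3}\int_0^\infty(1+\rho+|x|)^{1/8}\,|u_\rho(x)|\,d\rho<\infty$.

*Proof.* We have $u_\rho(x)=\prod_{j=1}^3J(\rho,|x_j|)$, where
$$J(\rho,n)=\frac1{2\pi}\int_0^{2\pi}e^{i\phi(\theta)}d\theta,\qquad\phi(\theta)=n\theta-2\rho\cos\theta .$$
Van der Corput's lemma [St, Ch. VIII, §1] bounds $|\int e^{i\phi}|$ by $C_kA^{-1/k}$ on any interval where $|\phi^{(k)}|\ge A$, provided $\phi'$ is monotone when $k=1$. We apply it twice, each time splitting the circle into boundedly many arcs. Put $N=2\rho+n$ and $d=|2\rho-n|$.

First, $|\phi'|+|\phi''|+|\phi'''|\ge cN$, so $|J|\le C(1+N)^{-1/3}$.

Second, $\phi'\cdot(n-2\rho\sin\theta)=n^2-4\rho^2+(\phi'')^2$. So at each point either $|\phi''|^2\ge Nd/2$ or $|\phi'|\ge d/2$. Hence $|J|\le C(Nd)^{-1/4}+C/d$.

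Use the first bound if $N\le1$ or $d\le N^{1/3}$, and the second otherwise. This gives $|J|\le C(1+N)^{-1/4}(1+d)^{-1/4}$. Thus $(1+N)^{1/8}|J|\le C(1+d)^{-3/8}$, which is bounded in $L^3(d\rho)$ uniformly in $n$. Hölder's inequality completes the proof. ∎

By Lemma 2 and Fourier inversion, the law of $E(p)$ has a bounded density $\nu$, supported in $[-6,6]$. Let $\Pi$ be conditional expectation given $E$ on $\mathbb T^3$. The precise definition of $Q$ is $QF=2\pi\nu(E)(\Pi F-F)$, so $Q$ is bounded on $L^1$ and on $L^\infty$.

If $F$ is a real trigonometric polynomial, Fourier inversion also applies to the image of $F\,dp$ under $E$. It gives
$$QF(p)=2\operatorname{Re}\int_0^\infty d\rho\int dq\;e^{i\rho(E(q)-E(p))}(F(q)-F(p))\qquad\text{for a.e. }p.\tag{1}$$

### A linear problem

Until Section 6 we work on $\mathbb Z^3$ and treat the exchange term as given. Let $\eta^2\le\zeta$. Let $K_t$ be any deterministic real multiplier whose entries are continuous in $t$ and satisfy
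$$|(K_t)_{xy}|\le\zeta\,|v(x-y)|.\tag{2}$$
Throughout, $\zeta$ is small and all estimates are uniform in $\eta$ and $K$. Constants may depend on $v$ and $T$.

Let $U_{r,s}$ be the unitary propagator of $\Delta+K_r+\eta V$, from time $s$ to time $r$. It is given by the Dyson series in the bounded operator $\Delta+K$ around the diagonal evolution $e^{-i\eta rV}$. Writing $\partial_z=\partial/\partial\omega_z$, and $P_z$ for the projection onto $\delta_z$, we have
$$\partial_zU_{r,s}=-i\eta\int_s^rU_{r,r'}P_zU_{r',s}\,dr'.\tag{3}$$

On any bounded time interval, the series gives $|(U_{r,s})_{xy}|\le\beta(x-y)$ for some deterministic $\beta\in\ell^1$. We use this only qualitatively. It justifies the Duhamel formulas, sums over sites and Gaussian integrations by parts below.

Translating $\omega$ translates $U$; we call this *stationarity*. If $A,A'$ are bounded random operators with this property, then $\mathbb EA$ is a multiplier, and $\mathbb E(AA')_{00}=\mathbb E(A'A)_{00}$. We can therefore define the multiplier
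$$\Phi_{t,s}F=\mathbb E\,U_{t,s}FU_{s,t}.$$

**Theorem 3.** *For every real $F\in L^\infty(\mathbb T^3)$,*
$$\sup_{0\le t\le T/\zeta}\|\Phi_{t,0}F-e^{\eta^2tQ}F\|_{L^1}\to0\qquad\text{as }\zeta\to0.$$

The key estimate says that return amplitudes are close to the free ones.

**Proposition 4.** *For all sufficiently small $\zeta$ and all $y\in\mathbb Z^3$,*
$$\zeta\;\mathbb E\iint_{0\le s\le r\le T/\zeta}\big|(U_{r,s})_{0y}-u_{r-s}(y)\big|^2\,dr\,ds\le\zeta^{1/20}.$$

## 3. Proposition 4 implies Theorem 3

Fix $t\le T/\zeta$ and a real multiplier $O$ with $|O|\le1$. Put $O_s=U_{s,t}OU_{t,s}$ and $\varphi_s=\mathbb EO_s$. Then $\varphi_s$ is a real multiplier with $|\varphi_s|\le1$ and $\varphi_t=O$. By stationarity,
$$\int O\,\Phi_{t,s}F\,dp=\int\varphi_sF\,dp.\tag{4}$$
In particular, $\Phi_{t,s}$ contracts the $L^1$ norm.

In Steps 1–3, $F$ is a real trigonometric polynomial. Constants may depend on $F$, but not on $O$ or $t$.

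**Step 1: an exact identity.** Entrywise, $\partial_sO_s=-i[\Delta+K_s+\eta V,O_s]$. After averaging, $\Delta+K_s$ drops out, because it is deterministic and commutes with $\varphi_s$. Stationarity and Gaussian integration by parts give
$$\frac d{ds}\int\varphi_sF=i\eta\,\mathbb E\,\omega_0[F,O_s]_{00}=i\eta\,\mathbb E\,[F,\partial_0O_s]_{00}.$$
By (3), $\partial_0O_s=i\eta\int_s^t[U_{s,r}P_0U_{r,s},O_s]\,dr$. Expanding the double commutator yields
$$\frac d{ds}\int\varphi_sF=\eta^2\int_s^t\mathbb E\,\Psi(U_{r,s},\,U_{r,s}O_s)\,dr,\tag{5}$$
where
$$\Psi(A,A')=2\operatorname{Re}\Big[\overline{A_{00}}\,(A'F)_{00}-\overline{(AF)_{00}}\,A'_{00}\Big].$$
The form $\Psi$ is real-bilinear and involves only finitely many entries $A_{0y}$ and $A'_{0y}$.

**Step 2: a bound on the second argument.** We claim that for every $y$,
$$\zeta\;\mathbb E\iint_{[0,t]^2}|(U_{r,s}O_s)_{0y}|^2\,dr\,ds\le C.\tag{6}$$
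Define $I_y:L^2[0,t]\to\ell^2$ by $I_yh=\int_0^th(s)U_{t,s}\delta_y\,ds$. Then $I_0^*OI_y$ has integral kernel $(U_{r,s}O_s)_{0y}$, and $I_y^*I_y$ has kernel $(U_{r,s})_{yy}$. In Hilbert–Schmidt norm,
$$\|I_0^*OI_y\|_{\rm HS}^2=\operatorname{Tr}(I_0I_0^*\,O\,I_yI_y^*\,O)\le\|I_0^*I_0\|_{\rm HS}\,\|I_y^*I_y\|_{\rm HS}.$$
By Cauchy–Schwarz and stationarity, the expectation is at most $2\,\mathbb E\iint_{s\le r}|(U_{r,s})_{00}|^2$. This is at most $C/\zeta$, by Proposition 4 and Lemma 2.

**Step 3: three replacements.** We modify the right side of (5) three times, measuring each error in $L^1([0,t],ds)$. Write $\rho=r-s$.

* Replace the first argument of $\Psi$ by $e^{-i\rho\Delta}$. By Cauchy–Schwarz, Proposition 4 and (6), the error is $O(\zeta^{1/40})$.
* Replace the second argument by $e^{-i\rho\Delta}O_s$. Since $\mathbb E\|V\psi\|\le\|\psi\|$ for deterministic $\psi$, Duhamel's formula gives
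$$\mathbb E\|(U_{r,s}-e^{-i\rho\Delta})^*\delta_0\|\le C\min(1,\zeta^{1/2}\rho)\le C\zeta^{1/16}\rho^{1/8}.$$
By Lemma 2 and $\eta^2t\le T$, the error is $O(\zeta^{1/16})$.
* Extend the $\rho$-integral from $[0,t-s]$ to $[0,\infty)$. By Lemma 2, the error is $O(\zeta t^{7/8})=O(\zeta^{1/8})$.

Now $O_s$ is the only random factor, and its mean is $\varphi_s$. What remains is
$$2\eta^2\operatorname{Re}\int_0^\infty d\rho\iint e^{i\rho(E(q)-E(p))}\varphi_s(p)\,(F(p)-F(q))\,dq\,dp .$$
By (1), this equals $-\eta^2\int\varphi_s\,QF$.

**Step 4: conclusion.** For real $F\in L^\infty$, put
$$\operatorname{err}(F)=\sup_{0\le s\le t\le T/\zeta}\Big\|\Phi_{t,s}F-F-\eta^2\int_s^t\Phi_{t,r}QF\,dr\Big\|_{L^1}.$$
Integrate the result of Step 3 in time, use (4), and take the supremum over $O$. This shows that $\operatorname{err}(F)\to0$ for trigonometric polynomials. Since $\operatorname{err}$ is a seminorm bounded by $C\|F\|_{L^1}$, the same holds for all real $F\in L^\infty$.

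Iterating the approximate integral equation $n$ times gives
$$\Big\|\Phi_{t,0}F-\sum_{j<n}\frac{(\eta^2tQ)^j}{j!}F\Big\|_{L^1}\le\sum_{j<n}\frac{T^j}{j!}\operatorname{err}(Q^jF)+\frac{T^n}{n!}\|Q^nF\|_{L^1}.$$
Let $\zeta\to0$ and then $n\to\infty$. ∎

## 4. An a priori bound

Put
$$\Theta=\log(1/\zeta),\qquad\varepsilon_1=\zeta\,\Theta^{5/2}.$$
Call a quantity *negligible* if it is $O(\zeta^n)$ for every $n$. The next lemma concerns the perturbative regime, where the Born series converges. It does not involve $K$.

**Lemma 5.** *Outside an event of negligible probability,*
$$\sup_{\alpha\in\mathbb R}\|(\Delta+\eta V-\alpha-i\varepsilon_1)^{-1}\delta_0\|^2\le C/\varepsilon_1 .$$

We use the noncommutative Khintchine inequality. If $X=\sum\omega_xA_x$ is a finite sum with Hermitian $n\times n$ matrices $A_x$, then
$$\mathbb E\operatorname{Tr}X^{2k}\le n\Big(2k\,\Big\|\sum A_x^2\Big\|\Big)^k.\tag{7}$$
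Here is the standard proof, as in [H2]. Integration by parts gives
$$\mathbb E\operatorname{Tr}X^{2k}=\sum_x\sum_{j=0}^{2k-2}\mathbb E\operatorname{Tr}(A_xX^jA_xX^{2k-2-j}).$$
In an eigenbasis of $X$, Young's inequality bounds each trace by $\operatorname{Tr}(A_x^2X^{2k-2})$. Induction on $k$ gives (7).

*Proof of Lemma 5.* Let $V'$ be the restriction of $V$ to $|x|\le\zeta^{-6}$. Let $R,R',R^0$ be the resolvents of $\Delta+\eta V$, $\Delta+\eta V'$ and $\Delta$ at $\alpha+i\varepsilon_1$. Outside an event of negligible probability, we have $\eta\|V'\|\le1$, and $|\omega_x|\le|x|^{1/2}\le\zeta^3|x|$ for all $|x|>\zeta^{-6}$.

Since $\|x_jR'\delta_0\|=\|R'[x_j,\Delta]R'\delta_0\|\le2\varepsilon_1^{-2}$, it follows that
$$\|(R-R')\delta_0\|\le\varepsilon_1^{-1}\|(V-V')R'\delta_0\|\le C\zeta^3\varepsilon_1^{-3}\le C.$$
So it suffices to bound $R'\delta_0$. If $|\alpha|\ge8$, then $\|R'\|\le1$. Moving $\alpha$ by at most $\varepsilon_1$ changes $\|R'\delta_0\|$ by at most a factor $2$. By a union bound over $O(1/\varepsilon_1)$ points, we may therefore fix $\alpha$.

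Write $R^0=SWS$, where $S=|R^0|^{1/2}$ and $W$ is unitary. Since $\nu$ is bounded and compactly supported,
$$\|S\|^2\le1/\varepsilon_1,\qquad\|S\delta_x\|^2\le C\Theta,\qquad\|R^0\delta_0\|^2\le C/\varepsilon_1 .$$
Consider the Gaussian matrix $X=\eta SV'S$ and the Gaussian vector $Y=\eta SV'R^0\delta_0$. The coefficients $A_x=\eta SP_xS$ of $X$ act on a common space of dimension $O(\zeta^{-18})$. Moreover,
$$\sum_xA_x^2\le\eta^2\|S\delta_0\|^2S^2\le C\Theta^{-3/2},\qquad\mathbb E\|Y\|^2\le\eta^2\|S\delta_0\|^2\|R^0\delta_0\|^2\le C\Theta^{-3/2}.$$

Minkowski's inequality gives $\mathbb E\|Y\|^{2k}\le(2k\,\mathbb E\|Y\|^2)^k$. Apply this and (7) with $k=\lceil\Theta\rceil$. By Markov's inequality, $\|X\|\le\frac12$ and $\|Y\|\le1$ except with probability at most $C\zeta^{-18}(C\Theta^{-1/2})^\Theta$, which is negligible.

When both bounds hold, the Born series sums to
$$R'\delta_0=R^0\delta_0-SW(1+XW)^{-1}Y .$$
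This vector has norm at most $C\varepsilon_1^{-1/2}$. ∎

## 5. Proof of Proposition 4

Put
$$t=T/\zeta,\qquad\varepsilon=\zeta\,\Theta^{9/10}.$$
We damp the evolution at rate $\varepsilon$. This rate is chosen so that
$$\frac{\zeta^2\varepsilon_1}{\varepsilon^3}=\Theta^{-1/5}\to0,\qquad e^{2\varepsilon t}=e^{2T\Theta^{9/10}}=\zeta^{-o(1)}.\tag{8}$$
The first quantity will be the contraction factor. The second is the cost of removing the damping.

On $L^2([0,t];\ell^2)$, define
$$(Gf)(r)=\int_0^re^{-\varepsilon(r-s)}U_{r,s}f(s)\,ds.$$
Define $G^0$ and $G^1$ in the same way from the propagators of $\Delta$ and $\Delta+\eta V$.

We regard these as matrices indexed by $\mathbb Z^3$, whose entries $G_{xy}$ are operators on $L^2[0,t]$. Write $G_{\bullet y}$ for a column and $G_{x\bullet}$ for a row. Unmarked norms are operator norms. By unitarity, each of $G,G^0,G^1$ satisfies
$$\|G\|\le1/\varepsilon,\qquad\|G_{\bullet y}\|_{\rm HS}^2\le t/\varepsilon,\qquad\|G_{x\bullet}\|_{\rm HS}^2\le t/\varepsilon.\tag{9}$$
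Formula (3) becomes $\partial_zG_{xy}=-i\eta\,G_{xz}G_{zy}$.

Our aim is to bound the finite quantity
$$D=\frac1t\,\sup_y\,\mathbb E\|G_{0y}-G^0_{0y}\|_{\rm HS}^2 .$$
By Lemma 2 and stationarity,
$$\mathbb E\|G_{xy}\|_{\rm HS}^2\le Ct(1+D)\qquad\text{for all }x,y.\tag{10}$$

**Step 1: columns.** The operators $G^0$ and $G^1$ are restrictions of convolutions in time. Plancherel's theorem gives
$$\|G^1_{\bullet0}\|\le\sup_\alpha\|(\Delta+\eta V-\alpha-i\varepsilon)^{-1}\delta_0\|.$$
In the same way, $\|G^0_{\bullet0}\|^2\le C/\varepsilon$, because $\nu$ is bounded.

By the spectral theorem, the supremum above is at most $\varepsilon_1/\varepsilon$ times the same supremum with $\varepsilon_1$ in place of $\varepsilon$. Also $G=(1-iGK)G^1$ and $\|GK\|\le C\zeta/\varepsilon\le1$. So Lemma 5 provides a constant $C_0$ for which the events
$$\Omega_y=\big\{\|G_{\bullet y}\|^2>C_0\,\varepsilon_1/\varepsilon^2\big\}$$
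have negligible probability. This probability does not depend on $y$.

**Step 2: a deterministic approximation.** Put $m=G^0_{00}$, so that $\|m\|\le C$ by Lemma 2. Let $m$ act at every site, and define
$$B=iK+\eta^2m,\qquad M=(1+G^0B)^{-1}G^0 .$$
By (2), $\sum_x\|B_{0x}\|\le C\zeta\le\varepsilon/2$. Hence $\|G^0B\|\le\frac12$, and $M$ is well defined and translation invariant. It satisfies
$$\|M_{\bullet0}\|^2\le C/\varepsilon,\qquad\|M_{\bullet0}\|_{\rm HS}^2\le4t/\varepsilon.\tag{11}$$
We claim that also
$$\|M_{0x}\|\le C(1+|x|)^{-1/8}+C\varepsilon^{1/8},\qquad\|M_{0x}-G^0_{0x}\|_{\rm HS}^2\le Ct\varepsilon^{1/8}.\tag{12}$$

To see this, write $G^0=\int_0^\infty e^{-\varepsilon\rho}\,\sigma_\rho\otimes e^{-i\rho\Delta}\,d\rho$, where the contraction $\sigma_\rho$ is the right shift on $L^2[0,t]$. Since $\Delta$ commutes with $B$, the free evolutions in $(G^0B)^nG^0$ combine into one. The $(0,x)$ entry of this product is therefore
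$$\sum_{y_1,\dots,y_n}\int_{\mathbb R_+^{n+1}}e^{-\varepsilon\rho}\,u_\rho(x-y_1-\dots-y_n)\;\sigma_{\rho_0}B_{0y_1}\sigma_{\rho_1}\cdots B_{0y_n}\sigma_{\rho_n}\,d\rho_0\cdots d\rho_n,$$
where $\rho=\rho_0+\dots+\rho_n$. For $n\ge1$, its norm is at most
$$2^{-n}\sup_z\int_0^\infty\frac{(\varepsilon\rho)^n}{n!}e^{-\varepsilon\rho}|u_\rho(z)|\,d\rho\le C2^{-n}\varepsilon^{1/8}.$$
Here we used Lemma 2 and $a^ne^{-a}/n!\le\min(1,a)\le a^{1/8}$.

Summing the Neumann series gives $\|M_{0x}-G^0_{0x}\|\le C\varepsilon^{1/8}$. Lemma 2 also gives $\|G^0_{0x}\|\le C(1+|x|)^{-1/8}$, so the first bound in (12) follows.

Next, $M_{0x}-G^0_{0x}=-G^0_{0\bullet}BM_{\bullet x}$ has trace norm at most $t$, by (9), (11) and $\|B\|\le\varepsilon/2$. The second bound in (12) follows from $\|A\|_{\rm HS}^2\le\|A\|\operatorname{Tr}|A|$.

**Step 3: the equation.** Duhamel's formula $G=G^0-G^0(iK+i\eta V)G$ holds on each column. It rearranges to
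$$G=M-M(i\eta V-\eta^2m)G .$$
Fix $y$ and put $h_x=-i\eta\,M_{0x}G_{xy}$. Then $\partial_zh_x=-\eta^2M_{0x}G_{xz}G_{zy}$. Adding and subtracting $\sum_x\partial_xh_x$ gives
$$G_{0y}-M_{0y}=\Xi-Z,\tag{13}$$
where
$$\Xi=\sum_x(\omega_x-\partial_x)h_x,\qquad Z=\eta^2\sum_xM_{0x}(G_{xx}-m)G_{xy}.$$

**Step 4: $Z$ is a contraction term.** Since $Z$ is a row times the column $G_{\bullet y}$,
$$\|Z\|_{\rm HS}^2\le\zeta^2\,\|G_{\bullet y}\|^2\sum_x\|M_{0x}(G_{xx}-m)\|_{\rm HS}^2 .$$
By (9) and (11), the right side is always bounded by a fixed power of $1/\zeta$. So $\Omega_y$ contributes negligibly to its expectation.

By stationarity and $M_{0x}=M_{-x,0}$, the sum over $x$ has expectation
$$\mathbb E\|M_{\bullet0}(G_{00}-m)\|_{\rm HS}^2\le CtD/\varepsilon .$$
Using the definition of $\Omega_y$ and (8), we obtain
$$\mathbb E\|Z\|_{\rm HS}^2\le C\Theta^{-1/5}\,tD+\text{negligible}.\tag{14}$$

**Step 5: $\Xi$ is small.** The operator $\omega_x-\partial_x$ is the Gaussian adjoint of $\partial_x$, and $[\partial_z,\omega_x-\partial_x]=\delta_{xz}$. This gives the usual Skorokhod identity
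$$\mathbb E\|\Xi\|_{\rm HS}^2=\sum_z\mathbb E\|h_z\|_{\rm HS}^2+\sum_{x,z}\mathbb E\langle\partial_zh_x,\partial_xh_z\rangle_{\rm HS}.$$
By the arithmetic–geometric mean inequality,
$$|\langle\partial_zh_x,\partial_xh_z\rangle_{\rm HS}|\le\frac{\eta^4}2\Big(\|M_{0z}\|^2\|G_{xz}G_{zy}\|_{\rm HS}^2+\|M_{0x}\|^2\|G_{zx}G_{xy}\|_{\rm HS}^2\Big).$$
The two terms have the same sum over $x,z$. Also $\sum_x\|G_{xz}G_{zy}\|_{\rm HS}^2\le\|G_{\bullet z}\|^2\|G_{zy}\|_{\rm HS}^2$. Therefore
$$\mathbb E\|\Xi\|_{\rm HS}^2\le\zeta\sum_z\|M_{0z}\|^2\;\mathbb E\Big[\big(1+\zeta\|G_{\bullet z}\|^2\big)\|G_{zy}\|_{\rm HS}^2\Big].$$

The events $\Omega_z$ contribute negligibly. Indeed, $\zeta\|M_{0z}\|^2(1+\zeta\|G_{\bullet z}\|^2)\le C$ always, and stationarity gives
$$\sum_z\mathbb E\,\mathbf 1_{\Omega_z}\|G_{zy}\|_{\rm HS}^2=\mathbb E\,\mathbf 1_{\Omega_0}\|G_{0\bullet}\|_{\rm HS}^2\le\mathbb P(\Omega_0)\,t/\varepsilon .$$

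Off $\Omega_z$ we have $1+\zeta\|G_{\bullet z}\|^2\le C\Theta$. For the $O(\varepsilon^{-3/4})$ sites with $|z|\le\varepsilon^{-1/4}$, use (10). For the other sites, (12) gives $\|M_{0z}\|^2\le C\varepsilon^{1/16}$, and we sum using (9). Since $\zeta\le\varepsilon$, the result is
$$\mathbb E\|\Xi\|_{\rm HS}^2\le C\Theta\,t\big(\varepsilon^{1/4}(1+D)+\varepsilon^{1/16}\big)+\text{negligible}.\tag{15}$$

**Step 6: conclusion.** Combine (12)–(15) and take the supremum over $y$:
$$D\le C\Theta\varepsilon^{1/16}+C\big(\Theta^{-1/5}+\Theta\varepsilon^{1/4}\big)D .$$
For small $\zeta$ the last term can be absorbed, so $D\le C\Theta\varepsilon^{1/16}$. By (8), the left side in Proposition 4 is at most
$$\zeta\,e^{2\varepsilon t}\,tD\le\zeta^{1/16-o(1)}\le\zeta^{1/20}.\qquad∎$$

## 6. Proof of Theorem 1

It remains to identify the Fermi gas with the linear problem.

**Reduction to one particle.** Put $(\Gamma_t)_{xy}=\rho_t(a_x^+a_y)$, so that $0\le\Gamma_t\le1$. The anticommutation relations give
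$$i\partial_t\Gamma_t=[\Delta+\eta V+\lambda\mathcal K(\mu^L_t),\Gamma_t],$$
where
$$\mathcal K(\mu)_{xy}=\delta_{xy}\sum_zv^L(x-z)\mu_{zz}-v^L(x-y)\mu_{xy}.$$
Thus $\mu^L$ solves the fixed point equation
$$\mu_t=\mathbb E\,U_{t,0}\,\mu_0\,U_{0,t},\qquad U\text{ the propagator of }\Delta+\eta V+\lambda\mathcal K(\mu_t),\tag{16}$$
on $\Lambda_L$, with initial value $\mu_0^L$.

We have $\|\mathcal K(\mu)\|\le C\sup_{x,y}|\mu_{xy}|$. By Duhamel's formula, changing the entries of $\mu_s$ by at most $d(s)$ in the generator changes the entries of the right side of (16) by at most $C|\lambda|\int_0^td(s)\,ds$. Picard iteration therefore gives a unique solution. It is translation invariant, because the iteration preserves this property.

The same argument gives a unique multiplier solution $0\le\mu_t\le1$ of (16) on $\mathbb Z^3$, with $v$ in place of $v^L$.

For translation invariant $\mu$, the first term of $\mathcal K(\mu)$ is a scalar and can be dropped. On $\mathbb Z^3$ this leaves
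$$(K_t)_{xy}=-\lambda\,v(x-y)(\mu_t)_{xy},$$
a deterministic real multiplier satisfying (2). Hence $\mu_t=\Phi_{t,0}\mu_0$. Theorem 3, which is uniform in $K$, gives the asserted $L^1$ limit.

**The limit $L\to\infty$.** Fix $\eta$ and $\lambda$, and extend operators on $\ell^2(\Lambda_L)$ by zero. Since translation invariant matrices commute,
$$|\partial_t(\mu^L_t)_{xy}|=\eta\,|\mathbb E(\omega_x-\omega_y)(\Gamma_t)_{xy}|\le2\eta .$$
By Arzelà–Ascoli, every sequence $L\to\infty$ has a subsequence along which all entries converge, locally uniformly in $t$, to those of a multiplier $0\le\tilde\mu_t\le1$.

Along this subsequence, (A1) shows that the finite-volume operators $\Delta+K_t$ are uniformly bounded and converge strongly to the operator on $\mathbb Z^3$ built from $\tilde\mu_t$. The Dyson series around $e^{-i\eta tV}$ then shows that the propagators converge strongly, for each $\omega$. By (A2), $\mu_0^L\to\mu_0$ in the weak operator topology.

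Bounded convergence now shows that $\tilde\mu$ solves (16) on $\mathbb Z^3$. By uniqueness, $\tilde\mu=\mu$, so the whole sequence converges. ∎
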